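\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\rem}{\mathrm{Rm}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\diam}{\mathrm{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Positive solutions of the conjugate heat equation\\
on a flow that shrinks to a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hamilton and Sesum studied solutions of the conjugate heat equation that
obey Perelman's differential Harnack inequality up to the extinction time
of the K\"ahler Ricci flow on a Fano manifold. They proved existence, a
uniform elliptic Harnack inequality under a Ricci curvature bound, and
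uniqueness for type I flows. We give a short proof of their theorem that
needs neither curvature hypothesis. The Harnack inequality and the
uniqueness hold for all positive solutions of unit mass, and both come
from one maximum principle estimate for the forward heat equation.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a compact connected complex $n$-manifold with
$c_1(M)>0$, and $g(t)$, $t\in[0,T)$, is an unnormalized K\"ahler Ricci
flow that shrinks to a point at time $T$; that is, its initial class is a
positive multiple of $c_1(M)$. We scale the underlying Riemannian metric
so that $\partial_t g=-2\ric$. The K\"ahler class is proportional to
$T-t$, so
\begin{equation}
\label{eq-volume}
\vol_{g(t)}(M)=V_0(T-t)^n
\end{equation}
for a constant $V_0$. Our subject is the conjugate heat equation
\begin{equation}
\label{eq-conjugate}
\partial_t u=-\Delta u+Ru .
\end{equation}
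Since $\partial_t\,dV_t=-R\,dV_t$, it preserves the \emph{mass}
$\int_M u\,dV_t$.

Let $K(x,t;y,s)$, $0\le s<t<T$, be the heat kernel of the flow (see
\cite[Chapters 24 and 26]{chow}). It is smooth and positive. In $(x,t)$
it solves $\partial_tw=\Delta w$ and tends to $\delta_y$ as
$t\downarrow s$. In $(y,s)$ it solves (\ref{eq-conjugate}), has unit
mass, and tends to $\delta_x$ as $s\uparrow t$. Every solution of
(\ref{eq-conjugate}) on $M\times[s,t]$ is given by
\begin{equation}
\label{eq-representation}
u(y,s)=\int_M K(x,t;y,s)\,u(x,t)\,dV_t(x).
\end{equation}

We quote two results of Perelman, both of which are also quoted by
Hamilton and Sesum \cite{hs}. The first (see \cite{st}) provides
constants $A$ and $B$ such that, for all $t\in[0,T)$,
\begin{equation}
\label{eq-perelman}
|R(\cdot,t)|\le\frac{A}{T-t},\qquad
D(t):=\diam(M,g(t))\le B\sqrt{T-t}.
\end{equation}
The second is his differential Harnack inequality
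\cite[Corollary 9.4]{perelman} (see also \cite{ni}). If $p\in M$,
$0<T'<T$ and $K(p,T';\cdot,t)=(4\pi(T'-t))^{-n}e^{-f(\cdot,t)}$, then
\begin{equation}
\label{eq-differential}
-\frac{d}{dt}f(\gamma(t),t)\le
\frac12\big(R(\gamma(t),t)+|\dot\gamma(t)|^2\big)
-\frac{f(\gamma(t),t)}{2(T'-t)}
\end{equation}
along every smooth curve $\gamma$, for $0\le t<T'$.

\begin{definition}
Write $\mathcal{P}$ for the set of positive solutions of
(\ref{eq-conjugate}) on $M\times[0,T)$ with unit mass. Following
\cite{hs}, call $u=(4\pi(T-t))^{-n}e^{-f}\in\mathcal{P}$
\emph{admissible} if $f$ satisfies (\ref{eq-differential}) with $T'=T$
along every smooth curve. The admissible solutions form the set
$\mathcal{A}\subset\mathcal{P}$.
\end{definition}

The main theorem of \cite{hs} states that if $|\ric|\le c/(T-t)$, then
$\mathcal{A}$ is nonempty and its elements satisfy an elliptic Harnack
inequality uniformly in time, and that if $|\rem|\le C/(T-t)$, then
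$\mathcal{A}$ has one element. We prove it in the following stronger
form.

\begin{theorem}
\label{theorem-main}
For every flow $g(t)$ as above, $\mathcal{A}=\mathcal{P}$, and this set
consists of a single solution $u$. With $C=4^Ae^{16B^2}$ we have
\begin{equation}
\label{eq-main}
\sup_{M\times[0,T)}(T-t)^nu\le C\inf_{M\times[0,T)}(T-t)^nu .
\end{equation}
In particular, $\max_Mu(\cdot,t)\le C\min_Mu(\cdot,t)$ for all
$t\in[0,T)$.
\end{theorem}

In \cite{hs} the Harnack inequality is obtained by integrating
(\ref{eq-differential}), with the Ricci bound used to compare metrics at
different times. Uniqueness is obtained by blowing up to a soliton, using
the $\mathcal{W}$ functional and the compactness theorem.

Later work gives another route, which also avoids the curvature
hypotheses. Uniqueness follows from the Wasserstein contraction of McCann
and Topping \cite{mt}. Our argument for it is a logarithmic version of
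the duality proof of that contraction in \cite[Lemma 2.7]{bamler}; for
recent uniqueness results of this kind see \cite[Proposition 8.1]{js} and
\cite[Section 8.2]{zz}. The harder part is the Harnack inequality. It can
be deduced from Q.~S.~Zhang's two-sided heat kernel bounds
\cite{zhang12}, or from their refinements in \cite{bz,hallgren}. Zhang's
bounds have three ingredients: an upper bound for $K$ derived from
Perelman's entropy through logarithmic Sobolev inequalities, a lower
bound for $K$ by the reduced distance, and Hamilton's gradient estimate
\cite{hamilton}, which was carried over to the Ricci flow by Zhang
\cite{zhang06} and by Cao and Hamilton \cite{ch}. In the same way, Lu, Wu
and Zhang \cite{lwz} combine Hamilton's estimate with the Li--Yau kernel
bounds to get an elliptic Harnack inequality for a fixed metric.

The point of this note is that the third ingredient is enough. The
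gradient estimate bounds the oscillation of $\log K$ by the \emph{square
root} of its oscillation at an earlier time, and such an inequality gives
an absolute bound by the familiar device of maximizing a weighted
quantity. No estimate on the size of $K$ has to be supplied. Like Wang's
Harnack inequality \cite{wang}, the resulting bound is independent of the
dimension. Inequality (\ref{eq-differential}) is used only to check that
$u$ is admissible.

Section 2 contains the whole proof of Theorem \ref{theorem-main},
including the gradient estimate. Section 3 comments on the hypotheses and
is not needed for the proof.

\section{The Harnack inequality, existence and uniqueness}

Fix $(y,s)\in M\times[0,T)$, and for $s<t<T$ put
$$w(x,t)=K(x,t;y,s),\qquad
\theta(t)=\log\frac{\max_Mw(\cdot,t)}{\min_Mw(\cdot,t)}.$$
If $u\in\mathcal{P}$, then (\ref{eq-representation}) expresses $u(y,s)$
as an average of $w(\cdot,t)$ against a probability measure. Hence
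\begin{equation}
\label{eq-between}
\min_Mw(\cdot,t)\le u(y,s)\le\max_Mw(\cdot,t)
\qquad\mbox{for all } t\in(s,T).
\end{equation}
We will get the Harnack inequality by bounding $\theta$ at the midpoint
of $(s,T)$, and uniqueness by letting $t\to T$.

\begin{proposition}
\label{proposition-harnack}
Every $u\in\mathcal{P}$ satisfies (\ref{eq-main}).
\end{proposition}

\begin{proof}
We begin with the estimate for $\theta$.

\begin{claim}
\label{claim-oscillation}
For $s<r<t<T$,
\begin{align}
(t-r)\,\theta(t)^2&\le D(t)^2\,\theta(r), \label{eq-root}\\
(t-s)\,\theta(t)&\le 4\max_{[s,t]}D^2. \label{eq-absolute}
\end{align}
\end{claim}

\begin{proof}[Proof of the claim]
Let $h=\log w$, so that $\partial_th=\Delta h+|\nabla h|^2$, and let
$L=\partial_t-\Delta-2\langle\nabla h,\nabla\,\cdot\,\rangle$. The Ricci
term in Bochner's formula cancels the one coming from $\partial_tg$, and
we have
$$Lh=-|\nabla h|^2,\qquad L|\nabla h|^2=-2|\nabla^2h|^2 .$$
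Thus $L\big((t-r)|\nabla h|^2+h\big)\le0$ for $t\ge r$. By the maximum
principle, and because $\min_Mw(\cdot,t)$ is nondecreasing,
$$(t-r)|\nabla h|^2(x,t)\le\max_Mh(\cdot,r)-h(x,t)\le\theta(r).$$
(The first inequality is the gradient estimate of
\cite{hamilton,zhang06,ch}.) Since
$\theta(t)\le D(t)\max_M|\nabla h|(\cdot,t)$, this proves
(\ref{eq-root}).

Now take $a\in(s,t)$, and let $Q=(b-a)\theta(b)$ be the maximum of the
continuous function $\sigma\mapsto(\sigma-a)\theta(\sigma)$ on $[a,t]$.
If $Q>0$, then $b>a$, and (\ref{eq-root}) for the times $m=(a+b)/2$ and
$b$ gives
$$Q^2=4(m-a)(b-m)\,\theta(b)^2\le4D(b)^2(m-a)\,\theta(m)\le4D(b)^2Q .$$
So in every case $(t-a)\theta(t)\le Q\le4\max_{[s,t]}D^2$. Letting
$a\downarrow s$ proves (\ref{eq-absolute}).
\end{proof}

Choose $t=(s+T)/2$. By (\ref{eq-absolute}) and (\ref{eq-perelman}),
$$\theta(t)\le 8B^2 .$$
The integral $I(\sigma)=\int_Mw(\cdot,\sigma)\,dV_\sigma$ tends to $1$ as
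$\sigma\downarrow s$, and
$|I'|=|\int_MRw\,dV_\sigma|\le AI/(T-\sigma)$. Therefore
$$2^{-A}\le I(t)\le2^A .$$
The mean value $I(t)/\vol_{g(t)}(M)$ of $w(\cdot,t)$ lies in the same
interval (\ref{eq-between}) as $u(y,s)$, so these two numbers differ by a
factor of at most $e^{\theta(t)}$. As
$\vol_{g(t)}(M)=2^{-n}V_0(T-s)^n$, we conclude that
$$2^{-A}e^{-8B^2}\le 2^{-n}V_0\,(T-s)^nu(y,s)\le2^Ae^{8B^2}.$$
The point $(y,s)$ was arbitrary, and (\ref{eq-main}) follows.
\end{proof}

Next we produce an admissible solution. As in \cite{hs}, it is a limit of
heat kernels. Compactness is a standard consequence of
(\ref{eq-representation}).

\begin{lemma}
\label{lemma-existence}
The set $\mathcal{A}$ is not empty.
\end{lemma}

\begin{proof}
Pick $p\in M$ and $t_i\uparrow T$, and let $u_i=K(p,t_i;\cdot,\cdot)$.
Fix $0<b<r<T$. Once $t_i>r$, formula (\ref{eq-representation}) writes
$u_i$ on $M\times[0,b]$ as an average of the functions
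$K(x,r;\cdot,\cdot)$, $x\in M$, against a probability measure. The
function $K(\cdot,r;\cdot,\cdot)$ is smooth and positive on the compact
set $M\times M\times[0,b]$. So on $M\times[0,b]$ the $u_i$ are bounded in
every $C^k$ and bounded away from zero, uniformly in $i$. By the
Arzel\`a--Ascoli theorem, a diagonal subsequence converges smoothly on
compact subsets of $M\times[0,T)$ to some $u\in\mathcal{P}$. Along it,
$$f_i=-\log\big((4\pi(t_i-t))^nu_i\big)\longrightarrow
f=-\log\big((4\pi(T-t))^nu\big)$$
in the same sense. Each $f_i$ satisfies (\ref{eq-differential}) with
$T'=t_i$, so $f$ satisfies it with $T'=T$.
\end{proof}

Only uniqueness is left.

\begin{proposition}
\label{proposition-uniqueness}
The set $\mathcal{P}$ has at most one element.
\end{proposition}

\begin{proof}
Let $u_1,u_2\in\mathcal{P}$. Fix $(y,s)$ and $r\in(s,T)$. By
(\ref{eq-between}) and (\ref{eq-root}), for every $t\in(r,T)$,
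$$\Big|\log\frac{u_1(y,s)}{u_2(y,s)}\Big|\le\theta(t)\le
D(t)\sqrt{\frac{\theta(r)}{t-r}} .$$
The right hand side tends to $0$ as $t\to T$, by (\ref{eq-perelman}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Since $\mathcal{A}\subset\mathcal{P}$, Lemma \ref{lemma-existence} and
Proposition \ref{proposition-uniqueness} give
$\mathcal{A}=\mathcal{P}=\{u\}$. Proposition \ref{proposition-harnack}
gives (\ref{eq-main}).
\end{proof}

\section{More on the hypotheses}

The estimates (\ref{eq-perelman}) are needed in full only to remove the
curvature assumptions. Under the hypothesis $|\ric|\le c/(T-t)$ of
\cite{hs}, the bound on $R$ is immediate, say with $A\ge1$, and the
diameter bound follows from the usual packing argument. Indeed, put
$\rho=\sqrt{(T-t)/A}$, so that $|R(\cdot,t)|\le\rho^{-2}$. By Perelman's
noncollapsing theorem (see \cite[Section 8.3]{topping}), every
$g(t)$-ball of radius $\rho$ has volume at least $\kappa\rho^{2n}$, where
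$\kappa>0$ depends only on $g(0)$ and $T$. At least $D(t)/2\rho$ disjoint
such balls can be centered on a minimal geodesic of length $D(t)$, so
(\ref{eq-volume}) gives $D(t)\le2\kappa^{-1}V_0A^n\rho$.

The K\"ahler condition enters Section 2 only through (\ref{eq-volume})
and (\ref{eq-perelman}). For a Ricci flow on any closed connected
manifold, with $2n$ standing for the real dimension, the same proof shows
that $\mathcal{A}=\mathcal{P}=\{u\}$ as soon as
$\liminf_{t\to T}D(t)=0$. If (\ref{eq-perelman}) holds, it also shows
that $\max_Mu(\cdot,t)\le4^Ae^{16B^2}\min_Mu(\cdot,t)$, because the
volume cancels when two points are compared at the same time.

Finally, we have made explicit three conventions of \cite{hs}, none of
which can be dropped.
\begin{itemize}
\item
Solutions have unit mass. Multiplying $u$ by a constant $\lambda>1$
preserves (\ref{eq-conjugate}) and (\ref{eq-differential}), so uniqueness
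needs a normalization. The Harnack inequality is unaffected by it.
\item
The flow shrinks to a point. On $\mathbb{CP}^1\times\mathbb{CP}^1$ with
round factors of different areas, the flow is of type I and the larger
factor survives to time $T$. The construction of Lemma
\ref{lemma-existence} then gives a different admissible solution for each
point of that factor.
\item
The Harnack inequality for $u$ itself compares values at equal times,
which is the form proved in \cite{hs}. The mean value of $u(\cdot,t)$ is
$V_0^{-1}(T-t)^{-n}$, so a comparison over all of $M\times[0,T)$ requires
the factor $(T-t)^n$ that appears in (\ref{eq-main}).
\end{itemize}

\end{document}
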